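\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\core}{\operatorname{core}}
\newcommand{\midb}{\binom{n}{\lfloor n/2\rfloor}}

\title{Partitioning the Boolean lattice into families with a forbidden subposet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite poset $P$, let $e(P)$ be the largest number of consecutive levels of a Boolean lattice whose union is always $P$-free. The conjecture that $e(P)$ middle levels form an asymptotically largest $P$-free family has recently been disproved. We show that consecutive levels are nevertheless asymptotically optimal when the whole lattice has to be partitioned. Let $P$ be any finite poset that is not an antichain.
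\begin{itemize}
\item The least number of $P$-free families that partition $2^{[n]}$ is $(1+o(1))n/e(P)$. Equivalently, the $k$-color Boolean Ramsey number of $P$ is $(e(P)+o(1))k$.
\item For every partition of $2^{[n]}$ into $P$-free families, some chain of $(1-o(1))n$ sets meets each class at most $e(P)$ times.
\item The induced analogue of the first statement holds if $P$ has height 2 or is complete multipartite. In particular, it holds for the diamond.
\end{itemize}
In contrast, the size of a single $P$-free family, divided by $\midb$, is not bounded by any function of $e(P)$.
\end{abstract}

\section{Introduction}

Sperner \cite{Spe} proved that no antichain in $2^{[n]}$ is larger than a middle level. Erd\H os \cite{Erd} showed that a family with no chain of $k+1$ sets is at most as large as the $k$ largest levels together. Katona and Tarj\'an \cite{KT} asked what happens if the chain is replaced by another finite poset $P$. A \textit{copy} of $P$ consists of distinct sets $F_x$, $x\in P$, such that $x\le y$ implies $F_x\subseteq F_y$. The copy is \textit{induced} if the converse implication holds as well. A family with no (induced) copy of $P$ is \textit{(induced) $P$-free}. We write $La(n,P)$ and $La^*(n,P)$ for the maximum size of a $P$-free and of an induced $P$-free subfamily of $2^{[n]}$.

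Let $e(P)$ be the largest $m$ such that every union of $m$ consecutive levels of every Boolean lattice is $P$-free, and define $e^*(P)$ in the same way with induced copies. Much of the work in the area was guided by the following prediction, which goes back to Bukh \cite{Buk} and to Griggs and Lu \cite{GL}.

\begin{conjecture}\label{old}
For every poset $P$ we have $La(n,P)=(e(P)+o(1))\midb$ and $La^*(n,P)=(e^*(P)+o(1))\midb$.
\end{conjecture}

Gerbner, Nagy, Patk\'os and Vizer \cite{GNPV} proposed that the same parameters also govern supersaturation, counting and random versions of the problem. However, Conjecture \ref{old} is false. Ellis, Ivan and Leader \cite{EIL} disproved it for Boolean posets of dimension at least 4. Tompkins \cite{Tom} then found families of size more than $2.147\midb$ that avoid the \textit{diamond}, the poset $a<b,c<d$. The strengthenings in \cite{GNPV} fail with it, as discussed by Ai, Liu and Song \cite{ALS}.

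\bigskip

In this paper we show that $e(P)$ does give the right answer, for every poset that is not an antichain, in the corresponding partition problem. Let $Pa(n,P)$ be the least number of $P$-free families that partition $2^{[n]}$, and let $Pa^*(n,P)$ be its induced version. If $P$ is not an antichain, then $e(P)\ge1$, and grouping consecutive levels gives
\begin{equation}\label{trivial}
Pa(n,P)\le\left\lceil\frac{n+1}{e(P)}\right\rceil,\qquad Pa^*(n,P)\le\left\lceil\frac{n+1}{e^*(P)}\right\rceil .
\end{equation}

\begin{thm}\label{main}
For every finite poset $P$ that is not an antichain, $Pa(n,P)=(1+o(1))n/e(P)$.
\end{thm}

We derive this from a stronger statement, in which a single chain witnesses the lower bound. The number of classes is unrestricted, and different classes may avoid different posets.

\begin{thm}\label{chain}
For every $h\in\mathbb N$ and $\eps>0$ the following holds for large enough $n$. Let $\cF_1,\cF_2,\dots$ be a partition of $2^{[n]}$ in which $\cF_c$ is $P_c$-free, where $|P_c|\le h$ and $P_c$ is not an antichain. Then there is a chain $\cC$ of at least $(1-\eps)n$ sets such that $|\cC\cap\cF_c|\le e(P_c)$ for every $c$.
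\end{thm}

Partition problems of this kind have been studied in the language of Ramsey theory. The \textit{Boolean Ramsey number} $R(P_1,\dots,P_k)$ is the least $n$ such that every $k$-coloring of $2^{[n]}$ has a copy of $P_c$ in color $c$ for some $c$. We write $R_k(P)$ if all $P_c$ equal $P$, and $R_k^*(P)$ for the induced version. Axenovich and Walzer \cite{AW} showed that $R^*_k(P)=\Theta(k)$ unless $P$ is an antichain. Cox and Stolee \cite{CS} observed that
\[
\sum_{c=1}^k e(P_c)\le R(P_1,\dots,P_k)\le\sum_{c=1}^k(|P_c|-1),
\]
and they expected the truth to be much closer to the lower bound. They showed that the lower bound is exact for \textit{uniformly Lubell-bounded} posets. These are the posets $P$ for which every $P$-free family $\cF$ has Lubell mass $\sum_{F\in\cF}\binom{n}{|F|}^{-1}$ at most $e(P)$. They also showed that it is not always exact: for the butterfly poset, $e(P)=2$ and $R_k(P)=2k+1$.

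The \textit{rainbow Ramsey number} $RR(P,Q)$ is the least $n$ such that every coloring of $2^{[n]}$ has a monochromatic copy of $P$ or a copy of $Q$ with pairwise distinct colors. Chang, Gerbner, Li, Methuku, Nagy, Patk\'os and Vizer \cite{Cha} proved that $RR(P,Q)=e(P)(|Q|-1)$ if $P$ is uniformly Lubell-bounded. Theorem \ref{chain} determines both kinds of Ramsey number asymptotically, with no such assumption.

\begin{cor}\label{ramsey} \

(i) If $P_1,\dots,P_k$ have bounded size and are not antichains, then $R(P_1,\dots,P_k)=(1+o(1))\sum_c e(P_c)$ as $k\to\infty$.

(ii) If $P$ is fixed and is not an antichain, then $RR(P,Q)=(e(P)+o(1))|Q|$ as $|Q|\to\infty$.
\end{cor}

\begin{proof}
The lower bounds come from coloring groups of consecutive levels, with $k$ and $|Q|-1$ colors respectively. For the upper bounds, take a coloring with no forbidden monochromatic copy, and let $\cC$ be the chain given by Theorem \ref{chain}. In (i) we get $(1-\eps)n\le|\cC|\le\sum_c e(P_c)$. In (ii), $\cC$ contains at least $(1-\eps)n/e(P)$ sets of distinct colors, and any chain of $|Q|$ sets is a copy of $Q$.
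\end{proof}

We expect that the same picture holds for induced copies.

\begin{conjecture}\label{new}
For every finite poset $P$ that is not an antichain, $Pa^*(n,P)=(1+o(1))n/e^*(P)$. Equivalently, $R_k^*(P)=(e^*(P)+o(1))k$.
\end{conjecture}

We do not prove this in general, but we prove it for two classes, both of which contain counterexamples to Conjecture \ref{old}. The \textit{height} of a poset is the size of its largest chain. A poset is \textit{complete multipartite} if it is the union of antichains $X_1,\dots,X_\ell$, where $\ell\ge2$, such that $x<y$ whenever $x\in X_i$, $y\in X_j$ and $i<j$.

\begin{thm}\label{induced}
Conjecture \ref{new} holds (i) for all posets of height 2, and (ii) for all complete multipartite posets.
\end{thm}

In particular, the induced $k$-color Ramsey number of the diamond is $(2+o(1))k$. For earlier bounds on this number, see Katona, Mao, Ozeki and Wang \cite{KMOW}.

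\medskip

Theorem \ref{main} has a random version too. Let $\cP(n,p)$ contain each subset of $[n]$ independently with probability $p$.

\begin{thm}\label{random}
For every $\eps>0$ and every finite poset $P$ that is not an antichain, there is $\gamma>0$ with the following property. If $p\ge n^{-\gamma}$, then with probability tending to 1, every partition of $\cP(n,p)$ into $P$-free families has at least $(1-\eps)n/e(P)$ classes.
\end{thm}

The results on uniformly Lubell-bounded posets quoted above come from bounding the Lubell mass of each color class separately. Our last theorem shows that for general posets this method can lose an arbitrarily large factor. Let $B_t$ be the poset of all subsets of $[t]$ with at most two elements, and let $B_t^-=B_t\setminus\{\emptyset\}$. For $t\ge2$ we have $e(B_t)=2$ and $e^*(B_t^-)=1$.

\begin{thm}\label{large} \

(i) For every $t\ge2$ we have $La(n,B_t)\ge(\lfloor\log_2t\rfloor-1-o(1))\midb$.

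(ii) For every $C$ there is $t$ such that $La^*(n,B_t^-)\ge C\midb$ for all large $n$.
\end{thm}

Gr\'osz, Methuku and Tompkins \cite{GMT} proved that $La(n,P)=O(\ell\log(|P|/\ell+2))\midb$ for posets of height $\ell$. Since $\ell\le e(P)+1$, the non-induced part of Conjecture \ref{old} can fail by a factor of at most $O(\log|P|)$. Part (i) shows that this order is attained.

Section 2 contains the tools, the main one being the construction of a random chain in Lemma \ref{key}. The theorems are proved in the three subsections of Section 3. Our error terms come from Ramsey's theorem, and we do not try to estimate them.

\section{Preliminaries}

We identify a partition with a coloring $\phi$, and we assume throughout that $n$ is sufficiently large. For $S\subseteq S'$, the \textit{interval} $[S,S']$ is the family $\{A:S\subseteq A\subseteq S'\}$. If $|S|+d\le j\le|S'|-d$, then the family of $j$-element sets in $[S,S']$ is called a \textit{$d$-slice} of the interval. Intervals $[S_1,S_1'],[S_2,S_2'],\dots$ are \textit{stacked} if $S_i'\subseteq S_{i+1}$ for all $i$. The parameters $e(P)$ and $e^*(P)$ enter our lower bounds on $Pa$ and $Pa^*$ through the next lemma.

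\begin{lemma}\label{slices}
For every poset $P$ that is not an antichain there is $d_0(P)$ such that the following hold for all $d\ge d_0(P)$.

(i) The union of any $e(P)+1$ distinct $d$-slices of stacked intervals contains a copy of $P$. (Several slices may come from the same interval.)

(ii) The union of any $e^*(P)+1$ distinct $d$-slices of one interval contains an induced copy of $P$.

(iii) If $P$ is complete multipartite, then the union of any $e^*(P)+1$ distinct $d$-slices of stacked intervals contains an induced copy of $P$.
\end{lemma}

\begin{proof}
Write $e=e(P)$ in (i) and $e=e^*(P)$ in (ii) and (iii). By definition, there are $r$, $d_0\ge r+e$ and a copy $\{A_x:x\in P\}$ in $2^{[d_0]}$ with $r\le|A_x|\le r+e$ for all $x$. In (ii) and (iii) this copy is induced.

Let $j_0<\dots<j_e$ be the set sizes of the given slices. For each of the intervals $[S,S']$, list the elements of $S'\setminus S$ as $y_1,\dots,y_d,z_1,z_2,\dots$. If $|A_x|=r+i$ and the slice with set size $j_i$ belongs to $[S,S']$, put
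\[
F_x=S\cup\{y_a:a\in A_x\}\cup\{z_1,\dots,z_m\},\qquad\text{where } m=j_i-|S|-r-i.
\]
We have $0\le m\le|S'\setminus S|-d$, so $F_x$ is well defined and lies in that slice. Within one interval, $m$ is a non-decreasing function of $i$. Hence, if $F_x$ and $F_y$ lie in the same interval, then $F_x\subseteq F_y$ if and only if $A_x\subseteq A_y$. If they lie in different intervals, then $F_x\subsetneq F_y$ if and only if $|A_x|<|A_y|$. This proves (i) and (ii).

It also proves (iii), provided that each part $X_i$ of $P$ is mapped by $x\mapsto A_x$ into a single level. We show that this can be arranged. By adding common new elements to all sets, we may assume $r\ge|P|$. Let $Z_i$ be the union of the sets $A_x$ with $x\in X_1\cup\dots\cup X_i$. We keep the one-element parts and change each larger part $X_i$ as follows.
\begin{itemize}
\item If $1<i<\ell$, its sets form an antichain in $[Z_{i-1},Z_i]$. By Sperner's theorem we can replace them by sets from a middle level of this interval.
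\item If $i=1$, its sets are proper subsets of $Z_1$. We replace them by sets of the form $Z_1\setminus\{z\}$.
\item If $i=\ell$, its sets are proper supersets of $Z_{\ell-1}$. We replace them by sets of the form $Z_{\ell-1}\cup\{z\}$, enlarging $d_0$ if necessary.
\end{itemize}
The result is an induced copy of $P$ of the required form, and its set sizes are still between $r$ and $r+e$.
\end{proof}

When the number of colors is bounded, Ramsey's theorem \cite{Ram} gives a large interval all of whose levels are monochromatic. This is a known tool in poset Ramsey theory, see \cite{AW}. Our number of colors is unbounded, so we use a form of the canonical Ramsey theorem of Erd\H os and Rado \cite{ER} instead. We include its short proof, because we also need to compare sets of different sizes.

Let $U$ be a linearly ordered set and let $\phi$ be a coloring of $2^U$. The $i$th smallest element of a set has \textit{rank} $i$ in that set. Pairs $(A,B)$ and $(A',B')$ of subsets have the same \textit{order type} if some increasing bijection $A\cup B\to A'\cup B'$ maps $A$ to $A'$ and $B$ to $B'$. A set $H\subseteq U$ is \textit{$D$-homogeneous} if, for $A,B\subseteq H$ of size at most $D$, the order type of $(A,B)$ determines whether $\phi(A)=\phi(B)$. A set $K\subseteq H$ is \textit{sparse} in $H$ if every element of $K$ has an immediate successor in $H$, and this successor is not in $K$.

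\begin{lemma}\label{cores} \

(i) For all $D$ and $M$ there is $N=N(D,M)$ such that if $|U|\ge N$, then every coloring of $2^U$ has a $D$-homogeneous set of size $M$.

(ii) Let $H$ be $D$-homogeneous with $|H|>D$. There are sets $I_j\subseteq[j]$, $0\le j\le D$, with the properties below. For $A\subseteq H$ with $|A|\le D$, let $\core(A)$ be the set of elements of $A$ whose rank in $A$ belongs to $I_{|A|}$.
\begin{itemize}
\item[(a)] Two sets with the same size and the same core have the same color.
\item[(b)] If $K$ is sparse in $H$, then two subsets of $K$ of size at most $D$ with the same color have the same core.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), note that equality of colors is an equivalence relation on the subsets of any $2D$-element set. Using ranks, we view it as a relation on $2^{[2D]}$. There are boundedly many such relations. By Ramsey's theorem, there is a set of size $M+2D$ all of whose $2D$-subsets give the same relation. Its first $M$ elements form a $D$-homogeneous set, since any union $A\cup B$ in question can be completed to a $2D$-set using the last $2D$ elements.

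For (ii), consider pairs of $j$-subsets of $H$ that differ only in their element of rank $i$. Up to interchanging the two sets, all these pairs have the same order type. Put $i$ in $I_j$ if the two sets in such a pair have different colors.

Let $A=\{a_1<\dots<a_j\}$ and $B=\{b_1<\dots<b_j\}$ have the same core, so that $a_i=b_i$ for $i\in I_j$. Replace $a_i$ by $\min\{a_i,b_i\}$ for $i=1,\dots,j$ in this order. No step changes the ranks or the color. The same set can be reached from $B$ in this way, which proves (a).

For (b), suppose that $A,B\subseteq K$ have the same color and that $x\in\core(A)\setminus\core(B)$. Let $x'$ be the successor of $x$ in $H$. Obtain $A'$ and $B'$ from $A$ and $B$ by replacing $x$ with $x'$ wherever it occurs. The pair $(A',B')$ has the same order type as $(A,B)$, so $\phi(A')=\phi(B')$. Since $x\notin\core(B)$, we also have $\phi(B')=\phi(B)=\phi(A)$. Thus $\phi(A')=\phi(A)$, contradicting $x\in\core(A)$.
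\end{proof}

The next lemma builds a chain on which almost every set either lies in a monochromatic slice or has a color of its own. Runs of consecutive elements produce the slices when the cores are small. Scattered elements between the runs prevent repetitions when the cores are large.

\begin{lemma}\label{key}
For every $\eps>0$ and $d\ge1$ there is $D\ge d$ with the following property. Let $K$ be a sparse $D$-element subset of a $D$-homogeneous set. Then there are
\begin{itemize}
\item pairwise disjoint integer intervals $[t,t+b]\subseteq[0,D]$, called blocks,
\item sets $J_1\subseteq J\subseteq[D]$, where every $j\in J$ satisfies $t+d\le j\le t+b-d$ for some block $[t,t+b]$, and
\item a random chain $\emptyset=T_0\subset T_1\subset\dots\subset T_D=K$
\end{itemize}
for which (i)--(iii) below hold. Only the chain is random. An index $j\in J$ in the block $[t,t+b]$ is called \emph{flat} if all $j$-element sets in $[T_t,T_{t+b}]$ have the same color. It is called \emph{lonely} if $\phi(T_j)\ne\phi(T_i)$ for all $i\in J\setminus\{j\}$.

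(i) The expected number of indices in $J$ that are flat, or are lonely and belong to $J_1$, is at least $(1-\eps)D$.

(ii) For every $j\in J_1$ and every color $c$ we have $\PP(\phi(T_j)=c)\le D^{-2}$.

(iii) For every $j\in J_1$ we have $|I_j|\ge3$.
\end{lemma}

\begin{proof}
Let $q\ge5/\eps$ be an integer with $q\ge5$, and put $\eta=1/q$. Let $u_1$ be a large integer in terms of $q$ and $d$, and let $u_{i+1}=u_i^3$. Let $D$ be a sufficiently large multiple of $q\prod_{i=1}^q(u_i^4+u_i^3)$.

The open intervals $(D/u_i^5,D/u_i^2)$ are pairwise disjoint. So there is $u\in\{u_1,\dots,u_q\}$ such that at most $\eta D$ indices $j$ satisfy $D/u^5<|I_j|<D/u^2$. Call these indices \textit{exceptional}. Put
\[
b=u^4,\qquad s=u^3,\qquad m=\frac{D}{b+s},\qquad t_\ell=\ell(b+s).
\]
The blocks are $[t_\ell,t_\ell+b]$ for $0\le\ell<m$. Let $J$ consist of the non-exceptional indices $t_\ell+a$ with $\eta m\le\ell<(1-\eta)m$ and $d\le a\le b-d$. As $u_1$ is large,
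\[
|J|\ge D-2\eta D-m(s+2d)-\eta D\ge(1-4\eta)D.
\]
Let $J_1=\{j\in J:|I_j|\ge D/u^2\}$. Then (iii) holds, and $|I_j|\le D/u^5$ for $j\in J\setminus J_1$.

\medskip

We generate the chain downwards from $T_D=K$. For $\ell=m-1,\dots,0$, write $t=t_\ell$ and perform the following two steps.

\smallskip
\textbf{Step 1.} Starting from $T_{t+b+s}$, delete a uniformly random element $s$ times. This leads to $T_{t+b}$.

\smallskip
\textbf{Step 2.} Choose $\rho\in\{0,\dots,t\}$ uniformly at random. Let $B$ consist of the elements of ranks $\rho+1,\dots,\rho+b$ in $T_{t+b}$. Delete the elements of $B$ one at a time, in decreasing order. This leads to $T_t$.

\medskip

We record two consequences. First, if $A\subseteq B$ and $|A|=a$, then the elements of $A$ have ranks $\rho+1,\dots,\rho+a$ in $T_t\cup A$. By Lemma \ref{cores} (a), for $j=t+a\in J$,
\begin{equation}\label{flat}
\text{if } I_j\cap\{\rho+1,\dots,\rho+a\}=\emptyset, \text{ then $j$ is flat.}
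\end{equation}
Second, suppose that $i>j$ and that Step 1 is performed $g$ times between $T_i$ and $T_j$. Condition on $T_D,\dots,T_i$, and let $C\subseteq T_i$ have at least $D/u^2$ elements. While all of $C$ is present, each deletion in Step 1 removes an element of $C$ with probability at least $u^{-2}$. Therefore
\begin{equation}\label{survive}
\PP(C\subseteq T_j)\le(1-u^{-2})^{gs}\le\exp(-gu).
\end{equation}

We can now prove (ii). By Lemma \ref{cores} (b), all $j$-subsets of $K$ with color $c$ have the same core. Apply \eqref{survive} to this core, with $i=D$ and $g\ge\eta m$. We get $\PP(\phi(T_j)=c)\le\exp(-\eta mu)\le D^{-2}$, since $D$ is large.

For (i), fix $j\in J$ in the block $[t,t+b]$, and note that $t\ge\eta D$. If $j\notin J_1$, then by \eqref{flat} the probability that $j$ is not flat is at most
\[
\frac{b|I_j|}{t+1}\le\frac1{\eta u}\le\eta.
\]
Now let $j\in J_1$ and $i\in J\setminus\{j\}$. We bound the probability that $j$ is not flat and $\phi(T_i)=\phi(T_j)$. On this event, $T_i$ and $T_j$ have a common core $C$. So we may assume that $|I_i|=|I_j|$.

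Suppose first that the block of $i$ is $g\ge1$ places away from the block of $j$. The core of the larger of $T_i$ and $T_j$ has to be contained in the smaller one. By \eqref{survive}, this has probability at most $\exp(-gu)$.

Suppose next that $i$ and $j$ are in the same block. Since $j$ is not flat, \eqref{flat} shows that $C\cap B\ne\emptyset$. Let $y$ be the largest element of $C\cap B$. By the description of Step 2, the elements of $T_i\triangle T_j$ are larger than $y$, and smaller than every element of $C$ that exceeds $y$. Hence $y$ and the smaller elements of $C$ have the same rank in $T_i$ as in $T_j$, while the larger elements of $C$ do not. Write $I_i=\{\alpha_1<\alpha_2<\dots\}$ and $I_j=\{\beta_1<\beta_2<\dots\}$. It follows that the rank of $y$ is $\alpha_v$, where $v$ is the largest index with $\alpha_v=\beta_v$. This number is not random. But the rank of $y$ lies in $\{\rho+1,\dots,\rho+b\}$, so at most $b$ values of $\rho$ are possible. The probability is therefore at most $b/(\eta D)$.

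Summing over $i$, the probability that $j\in J_1$ is neither flat nor lonely is at most
\[
2u^4\sum_{g\ge1}\exp(-gu)+\frac{u^8}{\eta D}\le\eta,
\]
as $u_1$ and $D$ are large. So the expectation in (i) is at least $(1-\eta)|J|\ge(1-\eps)D$.
\end{proof}

\section{Proofs}

In each proof $\eps$ is arbitrarily small, so it is enough to obtain the statement with a constant multiple of $\eps$ in place of $\eps$.

\subsection{Non-induced copies - Theorems \ref{main}, \ref{chain}, and \ref{random}}

Fix $h$ and $\eps$. Choose $d\ge\max\{2,h/\eps\}$ such that $d\ge d_0(P)$ for all posets $P$ on at most $h$ elements that are not antichains. Let $D$ be given by Lemma \ref{key}, and let $N=N(D,2D)$. A $D$-homogeneous set of size $2D$ has a sparse subset of size $D$, formed by its elements of odd rank.

Let $K_1,\dots,K_m$ be disjoint $D$-subsets of $[n]$, and write $S_0=\emptyset$ and $S_i=K_1\cup\dots\cup K_i$. We call this sequence \textit{canonical} for $\phi$ if each $K_i$ is sparse in some subset of $[n]\setminus S_{i-1}$ that is $D$-homogeneous for the coloring $A\mapsto\phi(S_{i-1}\cup A)$. By Lemma \ref{cores} (i), a canonical sequence can be extended by a set $K_{m+1}$ inside any prescribed $N$-subset of $[n]\setminus S_m$.

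\begin{lemma}\label{join}
Consider a partition as in Theorem \ref{chain}, and let $K_1,\dots,K_m$ be canonical for it. Then there is a chain $\cC$ of at least $(1-2\eps)mD$ sets such that $|\cC\cap\cF_c|\le e(P_c)$ for all $c$. Every member of $\cC$ has the form $S_{i-1}\cup A$ with $A\subseteq K_i$ and $|A|\ge2$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{key} to each $K_i$ with the coloring $A\mapsto\phi(S_{i-1}\cup A)$, choosing the $m$ random chains independently. Denote the resulting objects by $J^i$, $J^i_1$ and $T^i_j$. The sets $S_{i-1}\cup T^i_j$ with $i\in[m]$ and $j\in J^i$ form a chain $\cC_0$. Let $\cC$ consist of those members of $\cC_0$ that have a flat index, together with those whose color appears on no other member of $\cC_0$.

If a class $\cF_c$ has at least two members in $\cC$, then all of them have flat indices. So $\cF_c$ contains $|\cC\cap\cF_c|$ distinct $d$-slices of stacked intervals, and Lemma \ref{slices} (i) gives $|\cC\cap\cF_c|\le e(P_c)$. This bound also holds for the other classes, because $e(P_c)\ge1$.

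It remains to estimate $|\cC|$. Let $\Gamma_i$ be the set of colors of the sets $S_{i-1}\cup A$ with $\emptyset\ne A\subseteq K_i$. No class contains a chain of $h$ sets, so every color belongs to fewer than $h$ of the sets $\Gamma_i$. Let $\Gamma_i'$ be the set of colors on those members of $\cC_0$ that come from the chains other than the $i$th one. As $\cC_0$ has at most $mD$ colors, we always have
\[
\sum_{i=1}^m|\Gamma_i\cap\Gamma_i'|\le hmD.
\]
The set $\Gamma_i'$ is independent of the $i$th chain. By Lemma \ref{key} (ii), the expected number of pairs $(i,j)$ with $j\in J_1^i$ and $\phi(S_{i-1}\cup T^i_j)\in\Gamma_i'$ is thus at most
\[
\sum_{i=1}^m D\cdot D^{-2}\,\mathbb E|\Gamma_i\cap\Gamma_i'|\le hm\le\eps mD.
\]
Apart from these pairs, every index counted in Lemma \ref{key} (i) gives a member of $\cC$. Hence $\mathbb E|\cC|\ge(1-2\eps)mD$, and some outcome is as required.
\end{proof}

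\begin{restated}{chain}
For every $h\in\mathbb N$ and $\eps>0$ the following holds for large enough $n$. Let $\cF_1,\cF_2,\dots$ be a partition of $2^{[n]}$ in which $\cF_c$ is $P_c$-free, where $|P_c|\le h$ and $P_c$ is not an antichain. Then there is a chain $\cC$ of at least $(1-\eps)n$ sets such that $|\cC\cap\cF_c|\le e(P_c)$ for every $c$.
\end{restated}

\begin{proof}
A maximal canonical sequence has $mD>n-N$. Lemma \ref{join} gives a suitable chain of at least $(1-2\eps)(n-N)\ge(1-3\eps)n$ sets.
\end{proof}

If all $P_c$ equal $P$, then the chain in Theorem \ref{chain} meets at least $(1-\eps)n/e(P)$ classes. Together with \eqref{trivial}, this proves Theorem \ref{main}.

\begin{restated}{random}
For every $\eps>0$ and every finite poset $P$ that is not an antichain, there is $\gamma>0$ with the following property. If $p\ge n^{-\gamma}$, then with probability tending to 1, every partition of $\cP(n,p)$ into $P$-free families has at least $(1-\eps)n/e(P)$ classes.
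\end{restated}

\begin{proof}
Take $h=|P|$ and $\gamma=2^{-N-1}$. Let $S\subseteq[n]$ have size at most $(1-\eps)n$. Call an $N$-set $U\subseteq[n]\setminus S$ \textit{full for $S$} if $S\cup A\in\cP(n,p)$ for all $A\subseteq U$ with $|A|\ge2$. A given $U$ is full with probability at least $p^{2^N}\ge n^{-1/2}$.

We can greedily choose $\Omega(n^2)$ sets $U$ that pairwise share at most one element. The events that these sets are full are independent. So the probability that $S$ has no full set is $\exp(-\Omega(n^{3/2}))$. By the union bound, with probability tending to 1 every such $S$ has a full set.

Assume that this happens. Extend a given partition of $\cP(n,p)$ to $2^{[n]}$ by putting each missing set in a class of its own. Build a canonical sequence with $mD\ge(1-\eps)n$, choosing each $K_i$ inside a set that is full for $S_{i-1}$. The chain from Lemma \ref{join} then lies in $\cP(n,p)$, and it meets at least $(1-3\eps)n/e(P)$ classes.
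\end{proof}

\subsection{Induced copies - Theorem \ref{induced}}

Two steps of the above argument fail for induced copies. Slices of different intervals need not combine to an induced copy, and a color class may contain long chains. For posets of height 2, we avoid both problems by showing that colors rarely recur along a random chain.

\begin{lemma}\label{recur}
Let $P$ have height 2 and $h$ elements, and let $\eps>0$. Let $\phi$ be a coloring of $2^{[n]}$ with no monochromatic induced copy of $P$. Let $q(j,g)$ be the probability that $\phi(T)=\phi(T')$ for a uniformly random pair $T\subseteq T'$ with $|T|=j$ and $|T'|=j+g$. Then, uniformly in $\phi$ and in $j\ge\eps n$,
\[
\sum_{2h\le g\le(1-\eps)n-j}q(j,g)=o(1).
\]
\end{lemma}

\begin{proof}
Fix $j$ and $g$ in the given range. Put $\theta=2hg/(\eps n)$ if $g\le n^{1/3}$, and $\theta=n^{-2}$ otherwise. It is enough to show that $q(j,g)\le2h\theta$, as the sum is then $O(n^{-1/3})$.

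\medskip
\textbf{Claim.} \textit{Let $Y\subseteq[n]$ have $j'+g'$ elements, where $j'\ge\eps n$ and $g/4\le g'\le g$. Let $\cA$ consist of at least a $\theta$ fraction of the $j'$-subsets of $Y$, and let $a\le\min\{h,g'\}$. Choose $T\in\cA$ uniformly, and then choose an $a$-subset $A$ of $Y\setminus T$ uniformly. Then, with probability $1-o(1)$, some member of $\cA$ contains $A$.}

\medskip

We may assume $a\ge1$. Call an $a$-subset of $Y$ \textit{uncovered} if no member of $\cA$ contains it. A uniformly random $j'$-subset of $Y$ fails to contain a given $a$-set with probability at most $hg/(\eps n)$. If $g\le n^{1/3}$, this is less than $\theta$, so there are no uncovered sets.

Now let $g>n^{1/3}$ and $k=\lceil\log^2n\rceil$. Suppose that there are $k$ pairwise disjoint uncovered sets. Reveal a uniformly random $j'$-subset of $Y$ on these sets, one after another. Each of them is contained in it with conditional probability at least $((j'-hk)/n)^h\ge(\eps/2)^h$. So the density of $\cA$ is at most $(1-(\eps/2)^h)^k<n^{-2}$, a contradiction. Hence the union of a maximal disjoint collection of uncovered sets has at most $hk$ elements, and it meets every uncovered set. The set $A$ meets this union with probability at most $h^2k/g'=o(1)$. This proves the claim.

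\medskip

Choose $T\subseteq Z\subseteq T'$ and distinct elements $z_x\in T'\setminus Z$, $x\in P$, uniformly at random subject to $|T|=j$, $|Z|=j+\lfloor(g-h)/2\rfloor$ and $|T'|=j+g$. Put
\[
M=\{z_x:x\in P\},\qquad M_x=\{z_y:y\le x\},\qquad Z_x=Z\cup M_x.
\]
A minimal element $x\in P$ is \textit{represented} if some set $F_x$ of color $\phi(T)$ satisfies $M_x\subseteq F_x\subseteq Z_x$. A non-minimal element $x$ is \textit{represented} if some set $F_x$ of color $\phi(T')$ contains $Z_x$ and is disjoint from $M\setminus M_x$.

Suppose that all elements of $P$ are represented. We have $F_x\cap M=M_x$ for all $x$, so $F_x\subseteq F_y$ implies $x\le y$. Conversely, if $x<y$, then $x$ is minimal and $y$ is not, so $F_x\subseteq Z_x\subseteq Z_y\subseteq F_y$. Thus the sets $F_x$ form an induced copy of $P$. Consequently, whenever $\phi(T)=\phi(T')$, some element is not represented.

Fix a minimal $x$ and condition on $Z_x=Y$. The pair $(T,M_x)$ is now independent of $T'$. Let $\alpha_c$ and $\beta_c$ be the conditional probabilities that $T$ and $T'$, respectively, have color $c$. If $\alpha_c\ge\theta$, then the claim applies to the $j$-subsets of $Y$ of color $c$, with $A=M_x$. So the conditional probability that $\phi(T)=\phi(T')$ and $x$ is not represented is at most
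\[
\sum_{c:\,\alpha_c<\theta}\alpha_c\beta_c+o(1)\sum_c\alpha_c\beta_c\le\theta+o(1)\sum_c\alpha_c\beta_c.
\]
Averaging over $Y$ gives the bound $\theta+o(1)q(j,g)$. For a non-minimal $x$ we obtain the same bound by taking complements: we apply the claim in $[n]\setminus Z_x$, with $j'=n-j-g$ and $A=M\setminus M_x$. Summing over $x$ gives $q(j,g)\le h\theta+o(1)q(j,g)$, and so $q(j,g)\le2h\theta$.
\end{proof}

For complete multipartite posets, Lemma \ref{slices} (iii) takes care of the first problem. We deal with the second by avoiding large cores altogether. Given $h\ge2$, call a color \textit{wide} in a set $W$ if there are $h$ subsets of $W$ of equal size that have this color.

\begin{lemma}\label{smallcores}
For all $C$, $D$ and $h\ge2$, the following holds if $U$ is large enough. Let $\phi$ be a coloring of $2^U$ with at most $|U|^2$ colors. Suppose that every non-empty $W\subseteq U$ has fewer than $C|W|$ wide colors. Then there is a $D$-homogeneous set of size at least $2D$ for which $|I_j|\le2$ for all $j\le D$.
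\end{lemma}

\begin{proof}
Choose $m\ge D$ so large that $\binom mj/\binom m{j-i}\ge Chm$ whenever $3\le i\le j\le D$. Call a set \textit{$j$-rainbow} if its $j$-subsets have pairwise distinct colors. We first fix $3\le j\le D$ and show that a random $m$-subset of $U$ is $j$-rainbow with probability $o(1)$ as $|U|\to\infty$.

For $j\le L\le|U|$, choose a random $L$-set $W\subseteq U$ and a random $j$-set $A\subseteq W$. Let $\mu(L)$ be the probability that fewer than $h$ of the $j$-subsets of $W$ have color $\phi(A)$. We have $\mu(|U|)\le h|U|^2/\binom{|U|}j=O(1/|U|)$.

To compare $\mu(L)$ with $\mu(L+1)$, add a random new element to $W$ and call the result $W'$. If the event holds for $W$ but not for $W'$, then $\phi(A)$ is wide in $W'$ and appears on fewer than $h$ of the $j$-subsets of $W$. Given $W$ and $W'$, this leaves at most $Ch(L+1)$ choices for $A$. Hence
\[
\mu(L)-\mu(L+1)\le Ch(L+1)\Big/\binom Lj=O(L^{-2}).
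\]
It follows that $\mu(L)=O(1/L)$, with a constant that does not depend on $U$.

Let $0<\delta<1/2$. Fix $L$, independent of $U$, with $\mu(L)\le\delta$, and put $\tau=\delta/(2L^j)$. For $|Y|<j$, say that a color is \textit{popular over $Y$} if at least a $\tau$ fraction of the $j$-sets containing $Y$ have this color. Call a $j$-set \textit{common} if its color is popular over one of its proper subsets.

Suppose that $A$ is not common and $Y\subsetneq A$. At least half of the $j$-sets containing $Y$ meet $A$ exactly in $Y$, so a random one of these has color $\phi(A)$ with probability at most $2\tau$. Hence a random $L$-set containing $A$ contains another $j$-set of color $\phi(A)$ with probability at most $2\tau L^j=\delta$. The fraction of $j$-sets that are not common is therefore at most $\mu(L)/(1-\delta)\le2\delta$.

Given an $(m-1)$-set $K'$, we define the \textit{signature} of an element $y\notin K'$. For each $(j-1)$-set $X\subseteq K'$, it records the color $\phi(X\cup\{y\})$ if this color is popular over some subset of $X$, and a blank otherwise. At most $1/\tau$ colors are popular over a given set. So for fixed $K'$ the number of signatures is bounded independently of $U$, and only boundedly many elements have a signature that occurs fewer than $h$ times. Consequently, with probability at least $1-2\delta m^j-o(1)$, a random $m$-set $K$ has both of the following properties.
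\begin{itemize}
\item All $j$-subsets of $K$ are common.
\item For each $x\in K$ there are $h-1$ elements outside $K$ with the same signature as $x$, relative to $K\setminus\{x\}$.
\end{itemize}
For such a $K$, add these $h-1$ elements for every $x$ to obtain a set $W$ with $|W|\le hm$. Let $A$ be a $j$-subset of $K$, whose color is popular over $Y\subsetneq A$, and pick $x\in A\setminus Y$. Replacing $x$ by an element with the same signature preserves the color of $A$. So $\phi(A)$ is wide in $W$. As $\binom mj\ge C|W|$, the set $K$ cannot be $j$-rainbow. Since $\delta$ was arbitrary, the probability of being $j$-rainbow is $o(1)$.

\medskip

It follows that some subset of $U$ of size $N(D,hm)$ contains no $j$-rainbow $m$-set for any $3\le j\le D$. Take a $D$-homogeneous set $H$ of size $hm$ inside it. Let $K$ consist of the elements of ranks $1,h+1,2h+1,\dots$ in $H$, so that $K$ is sparse and $|K|=m$.

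Suppose that $|I_j|=i\ge3$ for some $j$. If $i=j$, then $K$ is $j$-rainbow by Lemma \ref{cores} (b), which is impossible. If $i<j$, then every $j$-subset of $K$ has an element outside its core. This element can be replaced by any of the next $h-1$ elements of $H$ without changing the color. So the color of every $j$-subset of $K$ is wide in $H$. By Lemma \ref{cores} (b), each color appears on at most $\binom m{j-i}$ of these subsets. This gives at least $Chm=C|H|$ wide colors, a contradiction.
\end{proof}

\begin{restated}{induced}
Conjecture \ref{new} holds (i) for all posets of height 2, and (ii) for all complete multipartite posets.
\end{restated}

\begin{proof}
Let $\phi$ be a coloring of $2^{[n]}$ with no monochromatic induced copy of $P$. By \eqref{trivial}, we only need a lower bound on the number of colors. Put $h=|P|$ and $d=\max\{h,d_0(P)\}$. Let $D$ be given by Lemma \ref{key}, and let $N=N(D,2D)$.

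To prove (i), take a uniformly random permutation of $[n]$ and cut it into consecutive \textit{batches} of $L=\lceil N/\eps\rceil$ elements, ignoring the remainder. In each batch, start with $S$ equal to the union of all earlier batches. While at least $N$ elements of the batch are outside $S$, choose among them a sparse $D$-subset $K$ of a set that is $D$-homogeneous for $A\mapsto\phi(S\cup A)$. Apply Lemma \ref{key} to $K$, record the sets $S\cup T_j$ for which $j$ is flat or lonely, and add $K$ to $S$. The recorded sets form a chain of expected size at least $(1-\eps)^2(n-L)\ge(1-3\eps)n$.

Discard the recorded sets whose size is outside $[\eps n,(1-\eps)n]$. Then discard every set that has the same color as a remaining set with at least $2h$ more elements. Each recorded set is the union of some initial batches and a subset of the next batch. So, given its size, there are at most $2^L$ possibilities for the positions that it occupies in the permutation. Any fixed nested pair of sets of positions gives a uniformly random nested pair of subsets of $[n]$. By Lemma \ref{recur}, the second round discards at most $4^L\sum_{j,g}q(j,g)=o(n)$ sets in expectation.

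Hence for some outcome at least $(1-6\eps)n$ sets are left. Two of them with the same color differ in size by less than $2d$, so they come from the same block. They are then not lonely, so they are flat. By Lemma \ref{slices} (ii), each color appears on at most $e^*(P)$ of the sets that are left. Thus there are at least $(1-6\eps)n/e^*(P)$ colors.

\medskip

To prove (ii), we may assume that there are at most $n$ colors. Put $C=h/\eps$ and start with $S=\emptyset$. While $|S|\le(1-\eps)n$, consider the coloring $A\mapsto\phi(S\cup A)$ of the subsets of $U=[n]\setminus S$, and make one of two moves.
\begin{itemize}
\item If some non-empty $W\subseteq U$ has at least $C|W|$ wide colors, add $W$ to $S$.
\item Otherwise Lemma \ref{smallcores} applies, because $n\le|U|^2$. Take a sparse $D$-subset $K$ of the homogeneous set that it gives, and add $K$ to $S$.
\end{itemize}
A color that is wide in $h$ moves of the first kind appears on $h$ antichains of size $h$, each lying strictly below the next. Their union contains an induced copy of $P$. So every color is wide in fewer than $h$ such moves, and these moves add at most $hn/C=\eps n$ elements in total. The sets $K$ therefore cover at least $(1-2\eps)n$ elements.

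For each $K$ we have $J_1=\emptyset$ by Lemma \ref{key} (iii). By Lemma \ref{key} (i), we can choose its chain to have at least $(1-\eps)D$ flat indices. Altogether we obtain at least $(1-3\eps)n$ distinct monochromatic $d$-slices of stacked intervals. By Lemma \ref{slices} (iii), at most $e^*(P)$ of them have the same color. Thus there are at least $(1-3\eps)n/e^*(P)$ colors.
\end{proof}

\subsection{Large single families - Theorem \ref{large}}

The use of linearly independent sets to avoid configurations in the Boolean lattice comes from Ellis, Ivan and Leader \cite{EIL}. We apply it to many levels at once.

\begin{restated}{large}

(i) For every $t\ge2$ we have $La(n,B_t)\ge(\lfloor\log_2t\rfloor-1-o(1))\midb$.

(ii) For every $C$ there is $t$ such that $La^*(n,B_t^-)\ge C\midb$ for all large $n$.
\end{restated}

\begin{proof}
Fix $w\ge1$ and put $r=\lfloor n/2\rfloor$. For each $x\in[n]$, choose a vector $v_x\in\mathbb F_2^{r+w}$ uniformly and independently. Call a set \textit{independent} if its vectors are linearly independent. Let $\cF$ consist of the independent sets with size between $r$ and $r+w$. Summing over its non-empty subsets shows that a set of size $r+w-i$ is dependent with probability at most $2^{-i}$. So for some choice of the vectors,
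\[
|\cF|\ge\sum_{i=0}^w(1-2^{-i})\binom n{r+w-i}\ge(w-1-o(1))\midb.
\]
For $A\subseteq[n]$, let $V_A$ be the quotient of $\mathbb F_2^{r+w}$ by the span of the vectors of $A$.

For (i), take $w=\lfloor\log_2t\rfloor$. A copy of $B_t$ in $\cF$ gives a set $A\in\cF$ and distinct sets $F_1,\dots,F_t\supsetneq A$ such that every union $F_i\cup F_j$ is independent. The $t$ sums $\sum_{x\in F_i\setminus A}v_x$ are then non-zero and pairwise distinct in $V_A$. But $V_A$ has at most $2^w\le t$ elements, a contradiction.

For (ii), take $w\ge C+2$ and let $t$ be large in terms of $w$. Suppose that $\cF$ contains an induced copy of $B_t^-$, with sets $F_i$ for the singletons and $F_{ij}$ for the pairs. As $F_1,F_i\subseteq F_{1i}$, the sets $F_i\triangle F_1$ have at most $2w$ elements. By the sunflower lemma \cite{ERsun}, there are a set $E$ and an index set $I$ of size $2^{3w}+1$ such that any two of the sets $F_i\triangle F_1$, $i\in I$, intersect exactly in $E$.

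Put $A=F_1\triangle E$. Then $|A|\ge r-2w$, and the sets $F_i\triangle A$, $i\in I$, are pairwise disjoint. In particular, $A\subseteq F_i\cup F_j\subseteq F_{ij}$ for distinct $i,j\in I$. Since the copy is induced, no $F_l$ with $l\in I$ is contained in $A$. So we can pick distinct elements $x_l\in F_l\setminus A$ for $l\in I$. Every set $A\cup\{x_i,x_j\}$ is contained in $F_{ij}$ and is therefore independent. Hence the vectors $v_{x_l}$, $l\in I$, are pairwise distinct in $V_A$. But $V_A$ has at most $2^{3w}$ elements, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ALS} J. Ai, M. Liu, and Z. Song. Forbidden graded posets in middle levels: supersaturation, enumeration and randomness. arXiv:2610.28413, 2026.

\bibitem{AW} M. Axenovich and S. Walzer. Boolean lattices: Ramsey properties and embeddings. \textit{Order}, 34:287--298, 2017.

\bibitem{Buk} B. Bukh. Set families with a forbidden subposet. \textit{Electron. J. Combin.}, 16:R142, 2009.

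\bibitem{Cha} F.-H. Chang, D. Gerbner, W.-T. Li, A. Methuku, D. T. Nagy, B. Patk\'os, and M. Vizer. Rainbow Ramsey problems for the Boolean lattice. \textit{Order}, 39:453--463, 2022.

\bibitem{CS} C. Cox and D. Stolee. Ramsey numbers for partially-ordered sets. \textit{Order}, 35:557--579, 2018.

\bibitem{EIL} D. Ellis, M.-R. Ivan, and I. Leader. Tur\'an densities for daisies and hypercubes. \textit{Bull. London Math. Soc.}, 56:3838--3853, 2024.

\bibitem{Erd} P. Erd\H os. On a lemma of Littlewood and Offord. \textit{Bull. Amer. Math. Soc.}, 51:898--902, 1945.

\bibitem{ER} P. Erd\H os and R. Rado. A combinatorial theorem. \textit{J. London Math. Soc.}, 25:249--255, 1950.

\bibitem{ERsun} P. Erd\H os and R. Rado. Intersection theorems for systems of sets. \textit{J. London Math. Soc.}, 35:85--90, 1960.

\bibitem{GNPV} D. Gerbner, D. T. Nagy, B. Patk\'os, and M. Vizer. Supersaturation, counting, and randomness in forbidden subposet problems. \textit{Electron. J. Combin.}, 28:P1.40, 2021.

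\bibitem{GL} J. R. Griggs and L. Lu. On families of subsets with a forbidden subposet. \textit{Combin. Probab. Comput.}, 18:731--748, 2009.

\bibitem{GMT} D. Gr\'osz, A. Methuku, and C. Tompkins. An improvement of the general bound on the largest family of subsets avoiding a subposet. \textit{Order}, 34:113--125, 2017.

\bibitem{KMOW} G. O. H. Katona, Y. Mao, K. Ozeki, and Z. Wang. Ramsey numbers for partially-ordered sets. arXiv:2512.14638, 2025.

\bibitem{KT} G. O. H. Katona and T. G. Tarj\'an. Extremal problems with excluded subgraphs in the $n$-cube. In \textit{Graph Theory}, Lecture Notes in Math. 1018, pages 84--93. Springer, 1983.

\bibitem{Ram} F. P. Ramsey. On a problem of formal logic. \textit{Proc. London Math. Soc.}, 30:264--286, 1930.

\bibitem{Spe} E. Sperner. Ein Satz \"uber Untermengen einer endlichen Menge. \textit{Math. Z.}, 27:544--548, 1928.

\bibitem{Tom} C. Tompkins. An improved lower bound for diamond-free families. arXiv:2607.09497, 2026.

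\end{thebibliography}
\end{document}
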